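\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{prop}{\bf Proposition}
\newtheorem{cor}{\bf Corollary}
\newtheorem{thm}{\bf Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{The inverse spectral problem for Jacobi matrices on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which operators are unitarily equivalent to Jacobi matrices on trees with one end. We prove that a simple symmetric operator is of this form if and only if its defect indices are $(1,1)$ and its selfadjoint extensions have no absolutely continuous spectrum. We extend Stone's theorem by showing that every selfadjoint operator with simple spectrum is a Jacobi matrix on any prescribed infinite, connected, locally finite graph. For the homogeneous tree with one end we classify all selfadjoint Jacobi matrices whose spectrum has no isolated extreme point.
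\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the question of which operators can be written, in a suitable orthonormal basis, as Jacobi matrices on a tree. For the classical matrices
$$Ju(n)=\lambda_nu(n+1)+\beta_nu(n)+\lambda_{n-1}u(n-1),\qquad n\ge 0,$$
the answer has two parts. If $J$ is essentially selfadjoint, its closure has simple spectrum. By Stone's theorem \cite{stone}, every selfadjoint operator with simple spectrum on an infinite dimensional space arises in this way. Otherwise the closure is a simple symmetric operator with defect indices $(1,1)$, and a very special one. Its selfadjoint extensions have discrete spectrum and, by a theorem of M.~Riesz, only $o(r)$ eigenvalues in $[-r,r]$ (see \cite{akh}). These operators were characterized by Hamburger \cite{ham}.

Jacobi matrices on trees with one end act by the formula
\begin{equation}\label{J}
Jv(x)=\lambda_xv(x')+\beta_xv(x)+\sum_{y\in N_x}\lambda_yv(y),
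\end{equation}
where $x'$ is the neighbour of $x$ in the direction of the end, and $N_x$ is the set of the other neighbours. Kazun and Szwarc \cite{ks} treated homogeneous trees with coefficients depending only on the level. Such matrices are always essentially selfadjoint and have a complete set of eigenvectors. For general coefficients Szwarc \cite{sz} proved that the defect indices are $(0,0)$ or $(1,1)$, that both cases occur, and that several classical criteria for selfadjointness survive. The spectral types that can appear in the two cases were not determined there.

We begin with the counterpart of the indeterminate case. If $J$ is not essentially selfadjoint, then its selfadjoint extensions have no absolutely continuous spectrum (Theorem \ref{noac}). Our main result is that there is no other restriction on the simple part of $J$. {\it A simple symmetric operator is a Jacobi matrix on some tree with one end if and only if its defect indices are $(1,1)$ and its selfadjoint extensions have purely singular spectrum} (Theorem \ref{main}). Thus neither discreteness nor the Riesz bound carries over to trees. For instance, the minimal operator $-i\,d/dx$ on a bounded interval is such a matrix. So is an operator all of whose selfadjoint extensions have purely singular continuous spectrum filling the real line (Corollary \ref{examples}).

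In the selfadjoint case the tree can be prescribed, and it need not even be a tree. {\it Every selfadjoint operator with simple spectrum on an infinite dimensional space is a Jacobi matrix on every infinite, connected, locally finite graph} (Theorem \ref{stone}). The closest earlier results are due to Hassani Monfared and Khanmohammadi \cite{hk} and Khanmohammadi \cite{kh}. They found, on any countably infinite graph, a selfadjoint matrix whose spectrum is a given infinite closed set. Their matrices are compact perturbations of diagonal ones, and only the spectrum as a set is prescribed. Theorem \ref{stone} prescribes the unitary equivalence class.

Trees also allow multiple eigenvalues. Suppose that the spectrum of a selfadjoint operator $A$ has no isolated largest or smallest point. We show that $A$ is a Jacobi matrix on the homogeneous tree with one end if and only if its continuous part is simple and no extreme point of its spectrum is a multiple eigenvalue (Theorem \ref{mult}).

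Both inverse theorems are proved by constructing the orthonormal basis as a limit of finite orthonormal systems. In Sections 3 and 4 these systems come from a truncated moment problem. New edges are introduced with small weights, as in \cite{hk}. In Section 5 the systems consist of rational functions. There we use Duarte's solution \cite{du} of the inverse problem for finite trees.

\section{Definitions and basic properties}
All Hilbert spaces on which our operators act are separable, and symmetric operators are densely defined. A closed symmetric operator is {\it simple} if it has no selfadjoint direct summand.

Let $G$ be a connected, locally finite graph. A real symmetric matrix {\it has graph} $G$ if its nonzero off-diagonal entries correspond exactly to the edges of $G$. If these entries are positive, we call it a {\it Jacobi matrix on} $G$. Such a matrix $J$ is a symmetric operator in $\ell^2(G)$, defined on the finitely supported functions. We say that an operator is {\it represented on} $G$ if it is unitarily equivalent to the closure $\overline J$ of a Jacobi matrix on $G$. On a tree the signs of the off-diagonal entries are immaterial, since they can be adjusted by changing signs of the basis vectors. In particular, on a tree $-\overline J$ is represented together with $\overline J$.

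Trees with one end are understood as in \cite{sz}. The vertices of such a tree $\Gamma$ lie on levels $0,1,2,\ldots$. A vertex $x$ has exactly one neighbour $x'$ on the next level. The set $N_x$ of its neighbours on the previous level is finite, and is empty only on level $0$. The tree is {\it homogeneous} if $\#N_x=d\ge2$ on all positive levels. Let $\Gamma_x$ be the finite subtree formed by $x$ and all the vertices below it. Fix a vertex $x_0$ on level $0$ and put $x_{n+1}=x_n'$. The spaces $H_n=\ell^2(\Gamma_{x_n})$ increase, and their union is the domain of $J$.

We need the following facts from \cite[Corollary 2 and Proposition 2]{sz}. For nonreal $z$ the equation $Jv=zv$ has exactly one solution $v_z$ with $v_z(x_0)=1$. The defect indices of $J$ are $(1,1)$ if $v_z\in\ell^2(\Gamma)$, and $(0,0)$ otherwise.

In the rest of this section $J$ is a Jacobi matrix on $\Gamma$, $A$ is a selfadjoint extension of $J$ in $\ell^2(\Gamma)$, and $R_z=(A-z)^{-1}$.

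\begin{lemma}\label{res}
For $z\notin\R$ and $f\in H_n$ we have
$$R_zf-\Big(\sum_xf(x)v_z(x)\Big)R_z\delta_{x_0}\in H_n.$$
\end{lemma}
\begin{proof}
The operator $J-z$ maps $\ell^2(\Gamma_{x_n}\setminus\{x_n\})$ injectively onto a subspace of codimension one in $H_n$. The functional $c(f)=\sum_x f(x)v_z(x)$ vanishes on this subspace, and $c(\delta_{x_0})=1$. Hence $f=(J-z)h+c(f)\delta_{x_0}$ for some $h\in H_n$. Apply $R_z$.
\end{proof}

\begin{prop}\label{nec}
The continuous part of $A$ has simple spectrum. If $A=\overline J$, then neither the largest nor the smallest point of the spectrum can be a multiple eigenvalue.
\end{prop}
\begin{proof}
Let $Q$ be the projection onto the orthogonal complement of the cyclic subspace of $\delta_{x_0}$. By Lemma \ref{res} the finite dimensional space $QH_n$ is invariant under $R_z$, so it is spanned by eigenvectors of $A$. Therefore the continuous subspace lies in the cyclic subspace of $\delta_{x_0}$.

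The second claim is the usual Perron--Frobenius argument. Let $E$ be the largest point of the spectrum and let $f\ne0$ be a real eigenvector. Approximate $f$ in the graph norm by real, finitely supported $f_n$. Then
$$0\le((E-J)|f_n|,|f_n|)\le((E-J)f_n,f_n)\to0,$$
so $|f|$ is an eigenvector too. By \eqref{J}, if $|f|$ vanishes at a vertex, then it vanishes at all the neighbours. Thus no real eigenvector has a zero, and the eigenspace is one dimensional. For the smallest point consider $-J$.
\end{proof}

\begin{thm}\label{noac}
If $J$ is not essentially selfadjoint, then $A$ has no absolutely continuous spectrum.
\end{thm}
\begin{proof}
Let $P_n$ be the projection onto $H_n$. By Lemma \ref{res} the operator $(I-P_n)R_{\pm i}P_n$ has rank at most one, and its norm does not exceed
$$\|v_{\pm i}\|\,\|(I-P_n)R_{\pm i}\delta_{x_0}\|,$$
which tends to $0$. Since $R_i^*=R_{-i}$, it follows that $[P_n,R_i]\to0$ in the trace norm.

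Such projections exclude absolutely continuous spectrum; this principle goes back to \cite{cp} and \cite{vo}. We recall the argument. Suppose that $A$ has a direct summand equal to multiplication by $t$ in $L^2(\Omega,dt)$, where $|\Omega|>0$. Shrinking $\Omega$ we may assume that $\int_\Omega(t-i)^{-2}dt\ne0$. Let $X$ be the bounded operator with the singular kernel $(t-s)^{-1}$ on this summand, extended by zero. Then $[R_i,X]$ has the kernel $-(t-i)^{-1}(s-i)^{-1}$, so it has rank one and nonzero trace. On the other hand,
$$\Tr\,[R_i,X]=\lim_n\Tr\,(P_n[R_i,X])=\lim_n\Tr\,([P_n,R_i]X)=0.\qedhere$$
\end{proof}

\section{Polynomials and moments}
In this section $\mu$ is a finite measure on $\R$ with infinite support $\Sigma$. Functions are real valued, $\|f\|+\|tf\|$ is the graph norm in $L^2(\mu)$, and $\Pi_d$ is the space of polynomials of degree at most $d$.

Let $V$ be a set of $N$ elements, let $w\in V$, and let $B=(b_{xy})_{x,y\in V}$ be a real symmetric matrix for which $\delta_w$ is cyclic. Equivalently, no eigenvector of $B$ vanishes at $w$. Put
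$$\chi(z)=\det(z-B),\qquad p(z)=(p_x(z))_{x\in V}=\chi(z)(z-B)^{-1}\delta_w.$$
The $p_x$ are polynomials. For a finite tree with top vertex $w$ they are, up to a common constant, the polynomials $P_{w,x}$ of \cite{sz}. If $\theta$ is an eigenvalue of $B$ with real unit eigenvector $\psi$, then $p(\theta)=\chi'(\theta)\psi(w)\psi$. Define a functional on $\Pi_{2N-2}$ by
\begin{equation}\label{L}
L_B(q)=\sum_\theta\frac{q(\theta)}{|p(\theta)|^2}=\sum_\theta\frac{q(\theta)}{\chi'(\theta)^2\psi(w)^2},
\end{equation}
where $\theta$ runs over the eigenvalues. It depends continuously on $B$.

\begin{lemma}\label{poly}
The polynomial $p_w$ is monic of degree $N-1$, and the $p_x$, $x\ne w$, form a basis of $\Pi_{N-2}$. Compactly supported functions $e_x\in L^2(\mu)$, $x\in V$, are orthonormal and satisfy
\begin{equation}\label{rel}
te_x=\sum_{y\in V}b_{xy}e_y,\qquad x\ne w,
\end{equation}
if and only if $e_x=gp_x$, where $g\in L^2(\mu)$ has compact support and
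\begin{equation}\label{mom}
\int qg^2\,d\mu=L_B(q),\qquad q\in\Pi_{2N-2}.
\end{equation}
\end{lemma}
\begin{proof}
Since the eigenvectors form an orthonormal basis, $L_B(p_xp_y)=\delta_{xy}$. So the $p_x$ are linearly independent, and the first claim follows from $p(z)=z^{N-1}\delta_w+O(z^{N-2})$.

For real $t$ the rows of $t-B$ with indices $x\ne w$ are linearly independent, as a dependence would be an eigenvector vanishing at $w$. They annihilate the vector $p(t)\ne0$. Hence \eqref{rel} means that $e_x=gp_x$ for some $g$. The products $p_xp_y$ span $\Pi_{2N-2}$, so orthonormality is equivalent to \eqref{mom}.
\end{proof}

We call $(B,w,g)$ a {\it fragment} if $g\in L^2(\mu)$ has compact support, \eqref{mom} holds, and the support of the measure $g^2\mu$ has at least $2N-1$ points. We say that a fragment with index set $V'\supset V$ is {\it close} to this one if its functions $e'_x$ are close to $e_x$ in the graph norm for all $x\in V\setminus\{w\}$.

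\begin{lemma}\label{corr}
Let $g_k\to g$ in $L^2(\mu)$, all these functions vanishing outside one compact set. Assume that the support of $g^2\mu$ has more than $d$ points. Let $L_k$ be real linear functionals on $\Pi_d$ with $L_k(q)\to\int qg^2d\mu$. Then for large $k$ there are $h_k\in\Pi_d$ such that $h_k\to1$ and
$$L_k(q)=\int qh_kg_k^2\,d\mu,\qquad q\in\Pi_d.$$
\end{lemma}
\begin{proof}
The bilinear form $\int qhg^2d\mu$ is positive definite on $\Pi_d$. It is the limit of the forms $\int qhg_k^2d\mu$. Represent $L_k$ by means of the latter form.
\end{proof}

Let $(B,w,g)$ be a fragment, let $B_k\to B$, and let $g_k\to g$ as in Lemma \ref{corr}. Taking $L_k=L_{B_k}$ we obtain, for large $k$, fragments $(B_k,w,g_k\sqrt{h_k})$ which converge to the given one. Any finite lower bound on the number of points in the support is preserved for large $k$. So each of the following can be achieved by passing to an arbitrarily close fragment.
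\begin{enumerate}
\item[(M1)] A given pair of zero entries $b_{xy}=b_{yx}$, $x\ne y$, becomes positive, and the other entries are unchanged.
\item[(M2)] The matrix is unchanged, and $g\ne0$ almost everywhere on a given bounded interval. In particular, the support of $g^2\mu$ can be given as many points as we wish.
\item[(M3)] The matrix is unchanged, and the support of $g^2\mu$ shrinks so as to miss some point of a given infinite subset of $\Sigma$.
\end{enumerate}
For (M2) add to $g$ a small constant on the part of the interval where it vanishes. For (M3) note that the subset contains points having neighbourhoods of arbitrarily small $g^2\mu$-measure, and replace $g$ by zero on such a neighbourhood.

The next two lemmas enlarge the index set.

\begin{lemma}\label{path}
Let $(B,w,g)$ be a fragment, $u$ a bounded function with compact support, and $\varepsilon>0$. There is an arbitrarily close fragment on $V\cup\{w_1,\ldots,w_m\}$, for some $m\ge1$, with distinguished vertex $w_m$ and with the following properties. Its matrix arises from $B$ by changing $b_{ww}$ and adding the path $w,w_1,\ldots,w_m$ with positive weights. The distance in the graph norm from $u$ to the span of its functions $e_x$, $x\ne w_m$, is less than $\varepsilon$.
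\end{lemma}
\begin{proof}
By (M2) we may assume that $g\ne0$ almost everywhere on the support of $u$. Polynomials are dense in $L^2(g^2\mu)$, so $u$ is within $\varepsilon$ of some $gq$ in the graph norm. Choose $m\ge1$ with $\deg q\le N+m-2$. Using (M2) again, we keep this estimate and get at least $2(N+m)-1$ points in the support.

Let $\pi_j$ be the orthonormal polynomials of $g^2\mu$, with positive leading coefficients. By Lemma \ref{poly} we have $p_w=\pi_{N-1}$. Put $e_{w_j}=g\pi_{N-1+j}$. The function $te_w$ is a combination of $e_{w_1}$, with a positive coefficient, and of the $e_x$, $x\in V$. For $x\ne w$ the coefficient of $e_x$ is $(e_w,te_x)=b_{wx}$. The three term recurrence gives the relations at $w_1,\ldots,w_{m-1}$. So \eqref{rel} holds, at all vertices except $w_m$, for a matrix of the required form; we put $b_{w_mw_m}=0$.

An eigenvector of this matrix which vanishes at $w_m$ vanishes along the whole path. It then restricts to a solution of the eigenvalue equation for $B$ which vanishes at $w$, so it is zero. Thus $\delta_{w_m}$ is cyclic, and by Lemma \ref{poly} we have a fragment. Its functions $e_x$, $x\ne w_m$, span $g\Pi_{N+m-2}$.
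\end{proof}

\begin{lemma}\label{attach}
Let $(B,w,g)$ be a fragment and let $a\in V$. There are arbitrarily close fragments, with the same distinguished vertex, whose matrices arise from $B$ in either of the following ways. The new edges have positive weights.
\begin{enumerate}
\item[(i)] One vertex $y$ is added and joined to $a$.
\item[(ii)] Two vertices $y,y_1$ and the edges $\{a,y\}$, $\{y,y_1\}$ are added, and $b_{y_1y_1}=E$. Here $E$ is any prescribed number with infinitely many points of $\Sigma$ on each side.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (i) let $k=1$ and $C(s)=(s_1)$. In case (ii) let $k=2$ and
$$C(s)=\begin{pmatrix}s_1+s_2-E&\kappa\\ \kappa&E\end{pmatrix},\qquad \kappa=\sqrt{(E-s_1)(s_2-E)},$$
for $s_1<E<s_2$, the first coordinate being $y$. In both cases $C(s)$ has the eigenvalues $s_1,\ldots,s_k$, and its eigenvectors do not vanish at $y$.

Put $d=2(N+k)-2$. By (M2) and (M3) we may assume that the support of $g^2\mu$ has more than $d$ points and misses points $t_1,\ldots,t_k\in\Sigma$ which are not zeros of $\chi p_a$. In case (ii) we take $t_1<E<t_2$. Let $s^0=(t_1,\ldots,t_k)$ and $r(t)=\prod_i(t-t_i)$.

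Let $B_{\varepsilon,s}$ be the matrix $B\oplus C(s)$ with the entry $\varepsilon$ inserted at the places $(a,y)$ and $(y,a)$. Near $(\varepsilon,s)=(0,s^0)$ its eigenvalues are simple, so they and the eigenvectors are smooth in $(\varepsilon,s)$. Let $\theta_i(\varepsilon,s)$ be the eigenvalue near $t_i$ and let $\psi_i$ be its unit eigenvector. The rows indexed by $V$ give
$$\psi_i(w)=\varepsilon\,\psi_i(y)\,p_a(\theta_i)/\chi(\theta_i).$$
Hence $\delta_w$ is cyclic for small $\varepsilon>0$. In formula \eqref{L} for $B_{\varepsilon,s}$ the node $\theta_i$ has weight $\varepsilon^{-2}m_i(\varepsilon,s)$, where $m_i$ is continuous and positive near $(0,s^0)$.

As $(\varepsilon,s)\to(0,s^0)$, the polynomial vector of $B_{\varepsilon,s}$ tends to $(rp,0)$. So the sum of the other $N$ terms in \eqref{L} tends to
$$L^0(q)=\sum_\theta\frac{q(\theta)}{r(\theta)^2|p(\theta)|^2},\qquad q\in\Pi_d,$$
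where $\theta$ runs over the eigenvalues of $B$. By \eqref{mom} the functionals $L^0(q)$ and $\int q\,(g/r)^2d\mu$ agree on the multiples of $r^2$. Therefore there are constants $\alpha_i,\gamma_i$ such that
$$L^0(q)=\int q\,(g/r)^2d\mu+\sum_{i=1}^k\big(\alpha_iq(t_i)+\gamma_iq'(t_i)\big),\qquad q\in\Pi_d.$$

We now choose $s$ so as to cancel the derivatives. Since $\theta_i(0,s)=s_i$, the implicit function theorem gives $s(\varepsilon)\to s^0$ with
$$\theta_i(\varepsilon,s(\varepsilon))=t_i-\varepsilon^2\gamma_i/m_i(0,s^0).$$
Write $B_\varepsilon=B_{\varepsilon,s(\varepsilon)}$ and $M_i=\varepsilon^{-2}m_i(\varepsilon,s(\varepsilon))$. Then
$$M_iq(\theta_i)=M_iq(t_i)-\gamma_iq'(t_i)+o(1),$$
and consequently
$$L_{B_\varepsilon}(q)=\int q\,(g/r)^2d\mu+\sum_{i=1}^k(M_i+\alpha_i)q(t_i)+o(1).$$
For small $\varepsilon$ we have $M_i+\alpha_i>0$. Take disjoint open intervals $U_i\ni t_i$, depending on $\varepsilon$, which miss the support of $g^2\mu$. They have positive measure, as $t_i\in\Sigma$. If they are short enough, the last formula remains true with $q(t_i)$ replaced by the $\mu$-average of $q$ over $U_i$. Lemma \ref{corr}, applied to the fixed function $g/r$, gives $h_\varepsilon\to1$ such that
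$$g_\varepsilon=\sqrt{h_\varepsilon}\;\frac gr+\sum_{i=1}^k\Big(\frac{M_i+\alpha_i}{\mu(U_i)}\Big)^{1/2}\one_{U_i}$$
satisfies \eqref{mom} for $B_\varepsilon$. Thus $(B_\varepsilon,w,g_\varepsilon)$ is a fragment.

For $x\in V$ its function $e_x^\varepsilon$, restricted to $\{g\neq0\}$, tends to $gp_x=e_x$ in $L^2(\mu)$. Both $e_x^\varepsilon$ and $e_x$ are unit vectors, so $e_x^\varepsilon\to e_x$. For $x\ne w$ the convergence in the graph norm follows from \eqref{rel}.
\end{proof}

\section{Selfadjoint Jacobi matrices}
\begin{thm}\label{stone}
Let $G$ be an infinite, connected, locally finite graph. Every selfadjoint operator with simple spectrum on an infinite dimensional space is represented on $G$.
\end{thm}
\begin{proof}
We may assume that the operator $A$ is multiplication by $t$ in $L^2(\mu)$, with $\mu$ as in Section 3. Choose a countable set of real, bounded, compactly supported functions whose span is a core for $A$. List it as a sequence $u_n$ in which every member occurs infinitely often. Fix an infinite simple path $w_0,w_1,\ldots$ in $G$.

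We use fragments whose index set $V\subset G$ meets this path in an initial segment ending at the distinguished vertex. The nonzero off-diagonal entries will be positive and will lie on edges of $G$. Start with $V=\{w_0\}$, $B=(0)$ and any compactly supported unit vector $g$. The $n$th step consists of three operations.
\begin{enumerate}
\item[(a)] Move further along the path by Lemma \ref{path}, so that $u_n$ is within $1/n$ of a combination of the $e_x$ in the graph norm. This combination does not involve the distinguished vertex.
\item[(b)] Add, by Lemma \ref{attach}(i), the finitely many vertices outside the path which are adjacent to the set obtained in (a).
\item[(c)] Make the entries on all edges of $G$ inside the new index set positive, by (M1).
\end{enumerate}
Since $G$ is connected, every vertex is eventually included. Every entry is eventually constant, and the limit is a Jacobi matrix $J$ on $G$.

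Each operation can be performed with an arbitrarily small change of the existing functions $e_x$, apart from the distinguished one. We make the changes so small that every $e_x$ converges in the graph norm, and that the combination found in step $n$ moves by less than $1/n$ altogether. The limit functions are orthonormal. They satisfy $Ae_x=\sum_yJ_{xy}e_y$ for all $x\in G$, and their span is a core for $A$. Hence $\delta_x\mapsto e_x$ defines a unitary operator which carries $\overline J$ onto $A$.
\end{proof}

The next theorem applies in particular to homogeneous trees.

\begin{thm}\label{mult}
Let $\Gamma$ be a tree with one end such that $\#N_x\ge2$ for infinitely many vertices $x$ on level $1$. Let $A$ be a selfadjoint operator whose spectrum has no isolated largest point and no isolated smallest point. Then $A$ is represented on $\Gamma$ if and only if
\begin{enumerate}
\item[(i)] the continuous part of $A$ has simple spectrum, and
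\item[(ii)] no multiple eigenvalue of $A$ is the largest or the smallest point of the spectrum.
\end{enumerate}
\end{thm}
\begin{proof}
Necessity is Proposition \ref{nec}. Assume (i) and (ii). Then
$$A=A_0\oplus\operatorname{diag}(E_1,E_2,\ldots),$$
where $A_0$ has simple spectrum, equal as a set to the spectrum of $A$. The list of the $E_j$ may be empty, finite or infinite, and may contain repetitions. By the assumptions each $E_j$ has infinitely many points of the spectrum on each side.

Choose distinct vertices $y_j\ne x_1$ on level $1$, and two distinct vertices $a_j,b_j\in N_{y_j}$ for each $j$. Let $\Gamma^-$ be $\Gamma$ with all the $b_j$ removed. Carry out the proof of Theorem \ref{stone} for $A_0$ and $\Gamma^-$, using the path $x_0,x_1,\ldots$. When $y_j$ is to be added, add it together with $a_j$, by Lemma \ref{attach}(ii) with $E=E_j$. This represents $A_0$ by a matrix $J^-$ on $\Gamma^-$ with $\beta_{a_j}=E_j$.

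Now restore $b_j$. Put $\beta_{b_j}=E_j$, and give both edges $\{y_j,a_j\}$, $\{y_j,b_j\}$ the weight $\lambda_{a_j}/\sqrt2$. As in \cite[Theorem 2]{sz}, the function $\delta_{a_j}-\delta_{b_j}$ is an eigenvector of the resulting matrix $J$, with eigenvalue $E_j$. Passing to the vectors $(\delta_{a_j}\pm\delta_{b_j})/\sqrt2$ shows that $\overline J$ is unitarily equivalent to $\overline{J^-}\oplus\operatorname{diag}(E_j)$.
\end{proof}

\noindent{\bf Remark.} The construction works for every $A$ with infinite spectrum which satisfies (i) and whose multiple eigenvalues have infinitely many points of the spectrum on each side. The possible multiplicities of the remaining eigenvalues, which are isolated and lie at the edges of the spectrum, are not determined here.

\section{Jacobi matrices with nonzero defect indices}
\begin{thm}\label{main}
A simple closed symmetric operator $S$ is represented on some tree with one end if and only if its defect indices are $(1,1)$ and its selfadjoint extensions have no absolutely continuous spectrum.
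\end{thm}

Necessity follows from Theorem \ref{noac} and the bound on the defect indices. For the converse we need some preparation.

We use the standard model of a simple symmetric operator $S$ with indices $(1,1)$; see \cite{don}, \cite{gkmt}. For every selfadjoint extension $A$ there is a measure $\mu$ with
\begin{equation}\label{model}
\int\frac{d\mu(t)}{1+t^2}<\infty,\qquad\mu(\R)=\infty,
\end{equation}
such that, up to unitary equivalence, $A$ is multiplication by $t$ in $L^2(\mu)$ and $S$ is the restriction of $A$ to the functions with $\int f\,d\mu=0$. Every measure satisfying \eqref{model} defines such an operator. Let
$$F(z)=\int\Big(\frac1{t-z}-\frac t{1+t^2}\Big)d\mu(t).$$
For every real $c$ the Herglotz function $-1/(F-c)$ has no linear term, and its measure corresponds in the same way to another selfadjoint extension of $S$.

If $\int(1+|t|)^{-1}d\mu<\infty$, then $F(iy)$ has a real limit $c$ as $y\to\infty$. The function $-1/(F(iy)-c)$ is then unbounded at infinity, so the corresponding integral for its measure diverges. Thus, choosing $A$ suitably and replacing $S$ by $-S$ if necessary, we may assume that
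\begin{equation}\label{div}
\int_1^\infty\frac{d\mu(t)}t=\infty.
\end{equation}
By the hypothesis of Theorem \ref{main}, the measure $\mu$ is singular.

Call a compact set $Y$ {\it thick} if $\mu(Y)>0$ and
$$\limsup_{r\to0^+}\frac{\mu(Y\cap[t-r,t+r])}r>0\qquad\text{for every }t\in Y.$$
A finite union of thick sets is thick.

\begin{lemma}\label{thick}
Every bounded Borel set of positive measure $\mu$ contains thick subsets which omit an arbitrarily small part of its measure.
\end{lemma}
\begin{proof}
By singularity and regularity it suffices to consider a compact set $C$ of Lebesgue measure zero. Let $0<\varepsilon<\mu(C)$. Choose $k_1<k_2<\ldots$ so that the half-open dyadic intervals of length $2^{-k_j}$ which meet $C$ have total length less than $\varepsilon2^{-j}$. List all these intervals, each one infinitely often. Go through the list, and remove an interval $I$ from the current set whenever the current set meets $I$ in $\mu$-measure less than $|I|$.

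The total loss is at most $\varepsilon$. Each listed interval $I$ either misses the limit set or meets it in measure at least $|I|$. So the closure $Y\subset C$ of the limit set satisfies $\mu(Y\cap[t-r,t+r])\ge r$ for all $t\in Y$ and $r=2^{-k_j}$.
\end{proof}

For a thick set $Y$ regard $L^2(Y)=L^2(Y,\mu)$ as a subspace of $L^2(\mu)$, and put
$$F_Y(z)=\int_Y\frac{d\mu(t)}{t-z},\qquad\omega_Y=\frac{\one_Y}{\sqrt{\mu(Y)}}.$$
Let $Q$ be the projection onto $L^2(Y)\ominus\mathbb{C}\one_Y$. This space is contained in the domain of $S$. Let $D$ be the compression of $A$ to it, and let $\eta=Q(t\one_Y)$. If $z\notin Y$ and $F_Y(z)\ne0$, then for $f\in L^2(\mu)$
\begin{equation}\label{resD}
(D-z)^{-1}Qf=\frac{\one_Y}{t-z}\Big(f-\frac1{F_Y(z)}\int_Y\frac{f(s)\,d\mu(s)}{s-z}\Big).
\end{equation}
Indeed, the right hand side has integral zero, and $Q(A-z)$ maps it to $Qf$. In particular,
\begin{equation}\label{reseta}
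(D-z)^{-1}\eta=\one_Y-\frac{\mu(Y)\one_Y}{(t-z)F_Y(z)}.
\end{equation}
Let $Z(Y)$ be the set of zeros of $F_Y$ in $\R\setminus Y$. For $\tau\in Z(Y)$ let $\varphi_\tau$ be the function $\one_Y/(t-\tau)$ divided by its norm. Then $D\varphi_\tau=\tau\varphi_\tau$, $(\eta,\varphi_\tau)\neq0$, and $S\varphi_\tau-\tau\varphi_\tau$ is a nonzero multiple of $\omega_Y$.

\begin{lemma}\label{basis}
If $Y$ is thick, then $\omega_Y$ and the $\varphi_\tau$, $\tau\in Z(Y)$, form an orthonormal basis of $L^2(Y)$.
\end{lemma}
\begin{proof}
We argue as in Aronszajn--Donoghue theory \cite{don}. The vector $\eta$ is cyclic for $D$, because $\one_Y$ is cyclic for $A$ on $L^2(Y)$. By \eqref{reseta},
$$((D-z)^{-1}\eta,\eta)=\int_Yt\,d\mu-z\mu(Y)-\frac{\mu(Y)^2}{F_Y(z)}.$$
As $\mu$ is singular, $F_Y$ has real nonzero boundary values Lebesgue almost everywhere. So the spectral measure of $\eta$ is singular. It is therefore carried by the points $t$ at which $F_Y(t+ir)\to0$ as $r\to0^+$. No such point lies in $Y$, since
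$$\operatorname{Im}F_Y(t+ir)\ge\frac{\mu(Y\cap[t-r,t+r])}{2r}.$$
Thus $D$ has simple spectrum, and its spectral measure is carried by the countable set $Z(Y)$.
\end{proof}

Part (a) of the next lemma is due to Duarte \cite{du}. We recall the proof, since it also gives (b).

\begin{lemma}\label{duarte}
Let $T$ be a rooted tree with $N$ vertices. Let $B$ be a symmetric operator on $\R^N$ with a cyclic unit vector $\xi$.
\begin{enumerate}
\item[(a)] There is an orthonormal basis $(e_x)_{x\in T}$, with $\xi$ at the root, in which the matrix of $B$ has graph $T$.
\item[(b)] If such a basis is given and $(B_k,\xi_k)\to(B,\xi)$, then for large $k$ the bases for $(B_k,\xi_k)$ can be chosen so that they converge to it.
\end{enumerate}
\end{lemma}
\begin{proof}
The projection of $B\xi$ onto $\xi^\perp$ is cyclic for the compression of $B$ to $\xi^\perp$. In particular, the compression has simple eigenvalues. Distribute its eigenvectors among the branches at the root, according to the sizes of the branches. In the span of each group, the normalized projection of $B\xi$ is a cyclic vector. Part (a) follows by induction.

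Conversely, for any basis as in (a), the span of a branch is invariant under the compression. The vector at the top of the branch is, up to sign, the normalized projection of $B\xi$. So the basis arises from this construction. All its steps are continuous in $(B,\xi)$, which gives (b).
\end{proof}

By a {\it tree of height} $n$ we mean a finite tree of the form $\Gamma_x$ with $x$ on level $n$. For $n\ge1$ such trees exist with any number of vertices greater than $n$. An {\it $n$-frame} consists of
\begin{itemize}
\item a thick set $Y$ and a finite set $Z\subset Z(Y)$, with $Z=Z(Y)$ if $Z(Y)$ is finite;
\item a tree $T$ of height $n$ with root $x_n$;
\item a real orthonormal basis $(e_x)_{x\in T}$ of the span of $\omega_Y$ and the $\varphi_\tau$, $\tau\in Z$, such that $e_{x_n}=\omega_Y$ and the matrix $b_{xy}=(Ae_x,e_y)$ has graph $T$.
\end{itemize}
For $x\ne x_n$ the vector $e_x$ is a combination of the $\varphi_\tau$. Hence it lies in the domain of $S$, and
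\begin{equation}\label{Srel}
Se_x=\sum_{y\in T}b_{xy}e_y,\qquad x\ne x_n.
\end{equation}

The next lemma is the main step. We adjoin to $Y$ a distant set, on which $\int d\mu/t$ is large. This nearly decouples $L^2(Y)$ from the rest of the new space, so the old frame reappears one level below the new root.

\begin{lemma}\label{step}
Let an $n$-frame be given, $n\ge1$, and let $u\in L^2(\mu)$, $\varepsilon>0$. There is an $(n+1)$-frame, with a tree $T'\supset T$ and a basis $(e'_x)$, such that
\begin{enumerate}
\item[(i)] $x_n$ is adjacent to the new root, and the other vertices of $T$ get no new neighbours;
\item[(ii)] $\|e_x'-e_x\|<\varepsilon$ for $x\in T$, and $\|Se'_x-Se_x\|<\varepsilon$ for $x\in T\setminus\{x_n\}$;
\item[(iii)] the distance from $u$ to the span of the $e'_x$ is less than $\varepsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{thick} there is a thick set $X$, disjoint from $Y$, with
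$$\|u-u\one_{Y\cup X}\|<\varepsilon,\qquad\dim L^2(X)\ge n+1.$$
By \eqref{div} there are thick sets $W_k\subset[k,\infty)$ with
$$c_k=\int_{W_k}\frac{d\mu(t)}t\longrightarrow\infty.$$
We consider large $k$ only. Put $Y_k=Y\cup X\cup W_k$, and let $F_k,Q_k,D_k,\eta_k$ be the objects associated with $Y_k$.

Let $\gamma$ be a finite union of positively oriented circles, centred on $\R$ and bounding disjoint closed discs, such that $Y$ lies inside and $X\cup Z$ lies outside. By \eqref{model}, $\int_{W_k}t^{-2}d\mu\to0$. Hence, uniformly for $z\in\gamma$, the norms $\|\one_{Y_k}/(t-z)\|$ are bounded and
$$F_k(z)=F_{Y\cup X}(z)+c_k+z\int_{W_k}\frac{d\mu(t)}{t(t-z)}=c_k+O(1).$$
So \eqref{resD} gives
$$\big\|(D_k-z)^{-1}Q_k-\one_{Y_k}(A-z)^{-1}\big\|\to0$$
uniformly on $\gamma$. Let $P_k$ be the spectral projection of $D_k$ for the inside of $\gamma$, extended by zero to $L^2(\mu)$. Integrating along $\gamma$ we get
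\begin{equation}\label{conv}
P_k\to\one_Y,\qquad D_kP_k\to t\one_Y,\qquad(D_k-\zeta)^{-1}P_k\to\frac{\one_Y}{t-\zeta}
\end{equation}
in the operator norm. The limits are multiplication operators. The last resolvent is taken on the range of $P_k$, and the convergence is locally uniform for $\zeta$ outside $\gamma$. Similarly, \eqref{reseta} gives
\begin{equation}\label{root}
-\frac{c_k}{\mu(Y_k)}P_k\eta_k=\frac1{2\pi i}\oint_\gamma\frac{c_k}{F_k(z)}\,\frac{\one_{Y_k}}{z-t}\,dz\longrightarrow\one_Y.
\end{equation}

By Lemma \ref{basis} the range of $P_k$ is spanned by the eigenvectors of $D_k$ corresponding to the points of $Z(Y_k)$ inside $\gamma$. We choose a finite set $Z_k$ of these points. Let $M_k$ be the span of the corresponding eigenvectors, and let $\xi_k$ be the normalized projection of $-\eta_k$ onto $M_k$.

If $L^2(Y)$ is finite dimensional, we take all the points. Then $\dim M_k=\dim L^2(Y)=\#T$, by \eqref{conv} and because $Z=Z(Y)$. Otherwise $P_k$ has infinite rank. We then take at least $\#T+n$ points, and so many that $\xi_k$ is within $1/k$ of $-P_k\eta_k/\|P_k\eta_k\|$. In both cases $\xi_k$ is cyclic for $D_k$ on $M_k$, and $\xi_k\to\omega_Y$ by \eqref{root}.

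By \eqref{conv},
$$((D_k-\zeta)^{-1}\xi_k,\xi_k)\to F_Y(\zeta)/\mu(Y)$$
uniformly near $Z$. The limit changes sign at each $\tau\in Z$, so the left hand side has a real zero $\tau_k\to\tau$. Let $\psi_{k,\tau}\in M_k$ be the vector $(D_k-\tau_k)^{-1}\xi_k$ divided by its norm. It is an eigenvector of the compression of $D_k$ to $M_k\ominus\mathbb{C}\xi_k$, with eigenvalue $\tau_k$. By \eqref{conv},
$$\psi_{k,\tau}\to\varphi_\tau,\qquad D_k\psi_{k,\tau}\to S\varphi_\tau.$$
So the matrix of $D_k$ in the orthonormal system $\xi_k,(\psi_{k,\tau})_{\tau\in Z}$ tends to the matrix of $A$ in the system $\omega_Y,(\varphi_\tau)_{\tau\in Z}$. Lemma \ref{duarte}(b) gives bases $(e_x^{k})_{x\in T}$ of the span of the former system, with $e^k_{x_n}=\xi_k$, in which the matrix has graph $T$, and such that $e^k_x\to e_x$.

The vectors of $M_k\ominus\mathbb{C}\xi_k$ are orthogonal to $\eta_k$, so $S$ coincides with $D_k$ on them. Hence $Se^k_x\to Se_x$ for $x\ne x_n$. Fix $k$ so large that (ii) holds for $e_x'=e_x^k$.

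It remains to complete the frame. The compression of $D_k$ to $M_k\ominus\mathbb{C}\xi_k$ has $\dim M_k-\#T$ further eigenvectors. This number is $0$ or at least $n$. In the second case apply Lemma \ref{duarte}(a) to the compression of $D_k$ to the span of these eigenvectors and $\xi_k$, using a tree of height $n$. This adds new branches at $x_n$. We now have a basis of $M_k$ indexed by a tree of height $n$ with root $x_n$.

Next choose a finite set $Z'$ with $Z_k\subset Z'\subset Z(Y_k)$, taking $Z'=Z(Y_k)$ if the latter is finite. By Lemma \ref{basis} and the choice of $X$, we can arrange that $\#(Z'\setminus Z_k)\ge n+1$, and that $u$ is at distance less than $\varepsilon$ from the span of $\omega_{Y_k}$ and the eigenvectors of $D_k$ corresponding to $Z'$. Put $e'_{x_{n+1}}=\omega_{Y_k}$. Apply Lemma \ref{duarte}(a) to the compression of $A$ to the span of $\omega_{Y_k}$ and the eigenvectors corresponding to $Z'\setminus Z_k$, using a tree of height $n+1$.

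These eigenvectors have no matrix entries with $M_k$. The projection of $A\omega_{Y_k}$ onto $M_k$ is a nonzero multiple of $\xi_k$. So the two trees are joined by the single edge $\{x_n,x_{n+1}\}$, and we have obtained the required frame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take a thick set $Y$ with $\dim L^2(Y)\ge2$. The vector $\omega_Y$ and a suitable nonempty finite set of the $\varphi_\tau$ form a $1$-frame. Let $u_n$ be a sequence in which every member of a countable dense subset of $L^2(\mu)$ occurs infinitely often. Apply Lemma \ref{step} repeatedly, with $u=u_n$ and $\varepsilon=\varepsilon_n\le1/n$. By (i) the union of the trees is a tree $\Gamma$ with one end.

By (ii) we can choose the $\varepsilon_n$ successively so small that the following hold. For every $x$ the vectors $e_x$ and $Se_x$ converge. The entries $b_{xy}$ on the edges have nonzero limits. The combination of the $e_x$ approximating $u_n$ moves by less than $1/n$ in all later steps.

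The limit vectors then form an orthonormal basis of $L^2(\mu)$. Since $S$ is closed, they belong to its domain and satisfy \eqref{Srel} at every vertex of $\Gamma$. After a change of signs we obtain a Jacobi matrix $J$ on $\Gamma$ with $\overline J\subset S$, under the identification of $\delta_x$ with $e_x$. The defect indices of $\overline J$ are at most $1$, and those of $S$ are equal to $1$. A proper closed symmetric extension would lower them, so $\overline J=S$.
\end{proof}

\begin{cor}\label{examples}
Each of the following operators is represented on a tree with one end:
\begin{enumerate}
\item[(a)] the operator $-i\,d/dx$ in $L^2(0,1)$ with the conditions $f(0)=f(1)=0$;
\item[(b)] a symmetric operator with defect indices $(1,1)$, all of whose selfadjoint extensions have purely singular continuous spectrum equal to $\R$.
\end{enumerate}
\end{cor}
\begin{proof}
The operator in (a) is simple, its indices are $(1,1)$, and its selfadjoint extensions have discrete spectrum.

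For (b) let $\mu$ be the $1$-periodic measure under which the binary digits of $t\in[0,1)$ are independent, with probabilities $1/3$ and $2/3$. It is singular, has no atoms, has support $\R$, and satisfies \eqref{model}. Let $S$ be the corresponding operator. Every dyadic interval of length $2^{-n}$ has measure at least $3^{-n}$, so $\int(t-x)^{-2}d\mu(t)=\infty$ for all real $x$. If $S^*f=xf$, then $(t-x)f$ is constant, and hence $f=0$. Thus no selfadjoint extension has eigenvalues. Their resolvents differ by operators of rank one. So, like $A$, they all have essential spectrum $\R$ and no absolutely continuous part.
\end{proof}

\noindent{\bf Remark.} The closure of any Jacobi matrix on $\Gamma$ which is not essentially selfadjoint is the direct sum of a simple symmetric operator and, possibly, a selfadjoint one. Theorems \ref{noac} and \ref{main} describe exactly the simple summands that occur, and show that the other summand has singular spectrum. In contrast to Theorem \ref{stone}, the tree in Theorem \ref{main} depends on the operator.

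\end{document}
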